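# Elliptic boundary problems in spaces of generalized smoothness: the exact range and sharp Fredholm criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anop and Murach proved that an elliptic boundary problem is Fredholm on the spaces $H^{s,\varphi}_p$ when $1<p<\infty$, $\varphi$ varies slowly and $s>m+1/p$. We treat all Besov and Triebel–Lizorkin spaces with an arbitrary O-regularly varying smoothness, including the quasi-Banach ones. We determine the range of the problem on every such space on which the boundary operators are continuous. In the critical cases the range is described by an explicit compatibility condition between the interior and boundary data. We also give necessary and sufficient conditions for the usual Fredholm property, and find the exact loss of smoothness when it fails.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$, and put $d=n-1$. Let $A$ be a properly elliptic differential operator of order $2\ell$ on $\overline\Omega$. Let $\mathcal B=(\mathcal B_1,\dots,\mathcal B_\ell)$ be differential boundary operators of arbitrary orders $m_j$ that satisfy the Lopatinskii condition. All coefficients are smooth. Put $\mathcal A=(A,\mathcal B)$ and $m=\max m_j$.

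By the classical theory (see [13]), the operator
$$\mathcal A:C^\infty(\overline\Omega)\to\mathcal C:=C^\infty(\overline\Omega)\times C^\infty(\Gamma)^\ell$$
has a finite-dimensional kernel $\mathcal N$, and its range has a finite-dimensional complement $\mathcal M$.

Near $\Gamma$ we use coordinates $(y,t)$, where $y\in\Gamma$ and $t$ is the signed distance to $\Gamma$, positive in $\Omega$. With $\gamma_iu=\partial_t^iu|_{t=0}$, write
$$\mathcal B_j=\sum_{i=0}^{\mu}\mathcal B_{ji}\gamma_i ,$$
where the $\mathcal B_{ji}$ are differential operators on $\Gamma$. We say that $i$ *occurs* if some $\mathcal B_{ji}\ne0$. The number $\mu\le m$ is the largest $i$ that occurs. If $i$ occurs, put
$$\delta_i=\min\{m_j-i-\operatorname{ord}\mathcal B_{ji}:\ \mathcal B_{ji}\neq0\}\ge0 .$$
We have $\delta_\mu=0$ whenever $\mu=m$, in particular for every normal system of boundary conditions.

A *weight* is a positive sequence $\alpha=(\alpha_k)_{k\ge0}$ with $\alpha_{k+1}\asymp\alpha_k$. Weights are the dyadic samples of O-regularly varying functions. The Matuszewska indices are
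$$\sigma_0(\alpha)=\sup\{s:\alpha_k/\alpha_j\gtrsim2^{(k-j)s}\text{ for }k\ge j\},\qquad \sigma_1(\alpha)=\inf\{s:\alpha_k/\alpha_j\lesssim2^{(k-j)s}\text{ for }k\ge j\}.$$

Fix a smooth radial function $\rho$ with $\rho=1$ for $|\xi|\le5/4$ and $\rho=0$ for $|\xi|\ge3/2$. In any dimension put $S_k=\rho(2^{-k}D)$, $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$.

The letter $X$ stands for $B_{p,q}$ or $F_{p,q}$, where $0<p,q\le\infty$, and $p<\infty$ for $F$. Accordingly, $\mathcal X$ stands for $\ell_q(L_p)$ or $L_p(\ell_q)$. The quasi-Banach space $X^\alpha(\mathbb R^n)\subset\mathcal S'$ is defined by
$$\|u\|_{X^\alpha}=\|(\alpha_k\Delta_ku)_k\|_{\mathcal X}.$$
We write $X^{s,\alpha}$ for the space with weight $(2^{ks}\alpha_k)$, and $X^s$ for the classical space with weight $(2^{ks})$. Spaces on $\Omega$ are defined by restriction, and spaces on $\Gamma$ by charts. The space $H^{s,\varphi}_p$ of [1] is $F^\alpha_{p,2}$ with $\alpha_k=2^{ks}\varphi(2^k)$; see [8].

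Put $r=q$ if $X=B_{p,q}$, and $r=p$ if $X=F_{p,q}$. Put $p_*=\max(p,2)$ if $1<p<\infty$, and $p_*=\infty$ otherwise. Finally, let
$$\lambda=d\Big(\frac1p-1\Big)_+,\qquad\tau=\frac1p+\lambda,\qquad\frac1{r'}=\Big(1-\frac1r\Big)_+,\qquad\frac1{r_*}=\Big(\frac1r-\frac1{p_*}\Big)_+ .$$
The usual data spaces are
$$Y^\alpha=\prod_{j=1}^\ell B^{-m_j-1/p,\,\alpha}_{p,r}(\Gamma),\qquad D^\alpha=X^{-2\ell,\alpha}(\Omega)\times Y^\alpha .$$

### 1.2. Known results

The operator $\mathcal A:X^\alpha(\Omega)\to D^\alpha$ is known to be Fredholm in the following cases.

* **Slowly varying refinements.** The spaces $H^{s,\varphi}_p$ with $1<p<\infty$ and $s>m+1/p$ (Anop and Murach [1, Theorem 3.1]).
* **Hilbert spaces.** General weights with $p=q=2$, under hypotheses that imply $\sigma_0(\alpha)>m+1/2$ (Anop and Murach [2]; Anop and Kasirenko [3]).
* **Power weights.** The spaces $X^s$ with $s>\mu+\tau$, for all $p,q$ (Johnsen [13]; see also Grubb [12] and Franke and Runst [11]). For $s<\mu+\tau$ the operator $\mathcal B$ is not continuous [13].

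The low-regularity theories [4, 6, 16] modify the solution space or require extra regularity of $Au$. At the critical index, traces may still exist. For $H^{1/p,\varphi}_p$ this is decided by Goldman's integral condition (see [1, §2]); for power weights see [10, 14]. A failure of the Fredholm property at the critical index is pointed out in [1, §2], with reference to [15, §9.3] for $p=2$.

### 1.3. New results

The *trace condition* is
$$\big(2^{k(\mu+\tau)}/\alpha_k\big)_{k\ge0}\in\ell_{r'}.\tag{T}$$

**Theorem 1 (the exact range).** *For each integer $N\ge1$, formula (4.2) below defines a continuous operator $T:C^\infty(\overline\Omega)\to C^\infty(\Gamma)^\ell$, independent of $X$ and $\alpha$. Let $X$ and $\alpha$ be arbitrary, and take $N>\mu+\tau-\sigma_0(\alpha)$.*

1. *The operator $\mathcal B-TA$ extends to a bounded operator $\widetilde{\mathcal B}:X^\alpha(\Omega)\to Y^\alpha$. The operator $(A,\widetilde{\mathcal B}):X^\alpha(\Omega)\to D^\alpha$ is Fredholm, with kernel $\mathcal N$ and index $\dim\mathcal N-\dim\mathcal M$.*
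2. *The map $\mathcal B:C^\infty(\overline\Omega)\to\mathcal D'(\Gamma)^\ell$ is continuous for the quasi-norm of $X^\alpha(\Omega)$ if and only if (T) holds.*
3. *Assume (T). Then every $u\in X^\alpha(\Omega)$ has traces $\gamma_iu=\lim_{t\downarrow0}\partial_t^iu(\cdot,t)$ for $i\le\mu$, and $T$ extends to a continuous map $X^{-2\ell,\alpha}(\Omega)\to\mathcal D'(\Gamma)^\ell$. Let*
$$Z^\alpha=\{(f,g)\in X^{-2\ell,\alpha}(\Omega)\times\mathcal D'(\Gamma)^\ell:\ g-Tf\in Y^\alpha\},$$
*with quasi-norm $\|f\|_{X^{-2\ell,\alpha}}+\|g-Tf\|_{Y^\alpha}$. Then $\mathcal A:X^\alpha(\Omega)\to Z^\alpha$ is bounded and Fredholm, its kernel is $\mathcal N$, and*
$$Z^\alpha=\mathcal M\dotplus\mathcal A\big(X^\alpha(\Omega)\big).$$

The last identity shows that $Z^\alpha$ does not depend on the choices made in constructing $T$. That construction uses only averaging and differentiation, and no solution operator.

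For two weights $\alpha,\beta$, we say that $\mathrm H(\alpha,\beta)$ holds if, for every $i$ that occurs,
$$\sup_{J\ge0}\ \Big\|\big(2^{-k(i+\delta_i+\tau)}\beta_k\big)_{k\le J}\Big\|_{\ell_{r_*}}\ \Big\|\big(2^{k(i+\tau)}/\alpha_k\big)_{k\ge J}\Big\|_{\ell_{r'}}<\infty .$$
We call $X$ *non-exceptional* if $p\ge1$ or $r\le p$. This covers all $F$-spaces, and all $B$-spaces except those with $p<\min(1,q)$.

**Theorem 2 (Fredholm criterion).** *Assume (T), and consider the following statements. (Each of (c) and (d) implies (T).)*

* **(a)** *$\mathcal A:X^\alpha(\Omega)\to D^\alpha$ is bounded and Fredholm, with kernel $\mathcal N$ and range complement $\mathcal M$.*
* **(b)** *For some quasi-Banach space $Y\subset\mathcal D'(\Gamma)^\ell$, the operator $\mathcal A:X^\alpha(\Omega)\to X^{-2\ell,\alpha}(\Omega)\times Y$ is bounded and has closed range.*
* **(c)** *$\mathrm H(\alpha,\alpha)$ holds.*
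* **(d)** *$\sigma_0(\alpha)>\mu+\tau$.*

*Then (d)⇒(a)⇒(b)⇒(c). If $\delta_\mu=0$, all four statements are equivalent, for every $X$. If $X$ is non-exceptional, then (a), (b) and (c) are equivalent, for every elliptic problem.*

**Theorem 3 (optimal loss).** *Assume (T), and let $\beta\lesssim\alpha$ be a weight. If*
$$\operatorname{dist}_{X^\beta}(u,\mathcal N)\lesssim\|Au\|_{X^{-2\ell,\alpha}}\quad\text{for all }u\in C^\infty(\overline\Omega)\text{ with }\mathcal Bu=0,\tag{1.1}$$
*then $\mathrm H(\alpha,\beta)$ holds. Conversely, if $X$ is non-exceptional and $\mathrm H(\alpha,\beta)$ holds, then*
$$\operatorname{dist}_{X^\beta}(u,\mathcal N)\lesssim\|Au\|_{X^{-2\ell,\alpha}}+\|\mathcal Bu\|_{Y^\beta}\quad\text{for all }u\in X^\alpha(\Omega).$$

On the scale of [1] these theorems give a complete answer.

**Corollary 4.** *Let $1<p<\infty$, let $\varphi$ be slowly varying as in [1], and put $I_\varphi=\int_1^\infty t^{-1}\varphi(t)^{-p'}dt$.*

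1. *The problem defines a bounded Fredholm operator*
$$H^{s,\varphi}_p(\Omega)\to H^{s-2\ell,\varphi}_p(\Omega)\times\prod_jB^{s-m_j-1/p,\varphi}_{p,p}(\Gamma)$$
*if and only if either $s>\mu+1/p$, or else $s=\mu+1/p$, $I_\varphi<\infty$ and $\delta_\mu\ge1$.*
2. *Let $s=\mu+1/p$, $I_\varphi<\infty$ and $\delta_\mu=0$. Then no other choice of boundary space gives a bounded operator with closed range. The operator is Fredholm into the space of pairs $(f,g)$ with $f\in H_p^{s-2\ell,\varphi}(\Omega)$ and*
$$g_j-\mathcal B_{j\mu}T_\mu f\in B^{s-m_j-1/p,\varphi}_{p,p}(\Gamma),\qquad j=1,\dots,\ell,$$
*where $T_\mu$ is given by (4.3).*
3. *Let $s=\mu+1/p$, $\delta_\mu=0$, $b>1/p'$ and $c\le b$. Put $\varphi_b(t)=(1+\log t)^b$. The estimate*
$$\operatorname{dist}_{H_p^{s,\varphi_c}}(u,\mathcal N)\lesssim\|Au\|_{H_p^{s-2\ell,\varphi_b}}$$
*holds for all smooth $u$ with $\mathcal Bu=0$ if and only if $c\le b-\max(1/2,1/p')$.*

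The critical alternative in part 1 does occur. For the Laplacian with the Wentzell condition $\Delta_\Gamma\gamma_0u+\gamma_1u=g$, we have $m=2$, $\mu=1$ and $\delta_1=1$. This problem is Fredholm on $H_p^{1+1/p,\varphi}$ exactly when $I_\varphi<\infty$, whereas [1] requires $s>2+1/p$.

The implication (d)⇒(a) already contains the three Fredholm results of §1.2 for the problems considered here. The further new points are the range in the critical cases, the necessary and sufficient criteria, and the optimal loss. Theorem 1 also covers the classical borderline spaces $B^{\mu+\tau}_{p,q}$, $q\le1$, and $F^{\mu+\tau}_{p,q}$, $p\le1$, which the Fredholm theorem of [13] excludes. Part 2 of Theorem 1 is a trace criterion of known type, included to show that part 3 has the largest possible scope.

We do not prove that condition H is sufficient for the exceptional Besov spaces. In Theorem 2 this matters only when $\delta_\mu>0$. Theorem 1 has no exceptions.

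## 2. Tools

### 2.1. Quoted results

"Spectrum" means the support of the Fourier transform. Put $\kappa=\min(1,p,q)$ and $\bar p=\max(1,p)$. Fix $a>n/\min(p,q)$. For the $k$-th member of a sequence of functions, put
$$f_k^*(x)=\sup_z|f_k(x-z)|(1+2^k|z|)^{-a}.$$

**(F1)** If $f_k$ has spectrum in $\{|\xi|\le C2^k\}$, then $\|(f_k^*)\|_{\mathcal X}\lesssim\|(f_k)\|_{\mathcal X}$ [18, §§1.4.1, 1.6.2].

**(F2)** Let $p<1$, and let $f,g$ have spectra in $\{|\xi|\le R\}\subset\mathbb R^d$. Then $\|f\|_1\lesssim R^\lambda\|f\|_p$ and $\|f*g\|_p\lesssim R^\lambda\|f\|_p\|g\|_p$. For $p\ge1$ we have $L_p\hookrightarrow B^0_{p,p_*}$ [18, Chapters 1–2].

**(F3)** Smooth cutoffs, local changes of variables and pseudodifferential operators of type $(1,0)$ act boundedly on all the classical spaces $X^s$, with the usual shift of order [13, 18]. There is a single extension operator $\mathcal E:X^s(\Omega)\to X^s(\mathbb R^n)$ for all $s,p,q$ [17, Theorem 4.1]. We multiply $\mathcal E$ by a cutoff, so that extensions have a fixed compact support.

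**(F4)** There is a Poisson operator $K$ such that, on $C^\infty(\Gamma)^\ell$, the operators $AK$ and $\mathcal BK-I$ have kernels that are smooth up to the boundary. It is the boundary part of Boutet de Monvel's parametrix [5]. It is bounded $Y^s\to X^s(\Omega)$ for **every** $s\in\mathbb R$ and all $p,q$ [13, Theorem 1.1, applied to the Poisson entry alone].

### 2.2. Elementary estimates

Suppose that the $f_k$ in (F1) also have spectra in $\{|\xi|\ge2^k/C\}$ for $k\ge1$. Then $\Delta_jf_k=0$ unless $|j-k|$ is bounded, and $|\Delta_jf_k|\lesssim f_k^*$. Hence, for every weight,
$$\Big\|\sum f_k\Big\|_{X^\alpha}\lesssim\|(\alpha_kf_k)\|_{\mathcal X}.\tag{2.1}$$
In particular, if $u\in X^\alpha$ and $s<\sigma_0(\alpha)$, then $S_Ju\to u$ in $X^s$.

Let $\Phi\in\mathcal S(\mathbb R^n)$ have all moments zero, and put $\Phi_k=2^{kn}\Phi(2^k\cdot)$. For every $M$,
$$|\Phi_k*u|\le C_M\sum_{j\ge0}2^{-M|j-k|}(\Delta_ju)^*.\tag{2.2}$$
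To see this, write $\Delta_ju=\zeta_j*\Delta_ju$ with slightly enlarged dyadic kernels $\zeta_j$. Taylor's formula gives $\int|\Phi_k*\zeta_j|(z)(1+2^j|z|)^adz\le C_M2^{-M|j-k|}$. For $k=0$ no moment condition is needed.

Write $x=(y,t)\in\mathbb R^d\times\mathbb R$. Uniformly in $t_0$,
$$\Big\|\big(2^{-k/p}\alpha_k\|(\Delta_ku)^*(\cdot,t_0)\|_{L_p(\mathbb R^d)}\big)_k\Big\|_{\ell_r}\lesssim\|u\|_{X^\alpha}.\tag{2.3}$$
Indeed, $(\Delta_ku)^*(y,t_0)\lesssim(\Delta_ku)^*(y,t)$ on the slab $2^{-k-1}<t-t_0\le2^{-k}$. In the $B$-case, integration over the slab gives
$$\sup_{t_0}2^{-k/p}\|(\Delta_ku)^*(\cdot,t_0)\|_p\lesssim\|\Delta_ku\|_p.\tag{2.4}$$
In the $F$-case we use that the slabs are disjoint, and obtain
$$\sum_{k\ge J}2^{-k}\alpha_k^p\|(\Delta_ku)^*(\cdot,t_0)\|_p^p\lesssim\int_{0<t-t_0\le2^{-J}}\sup_k\big(\alpha_k(\Delta_ku)^*\big)^p\,dx.\tag{2.5}$$
The integrand belongs to $L_1(\mathbb R^n)$ by (F1).

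Finally, let $\Phi\in\mathcal S(\mathbb R^{n'})$, and assume $p<\infty$ or $\Phi(0)=0$. Then
$$\Big\|\Big(\sum_k|b_k2^{kn'/p}\Phi(2^k\cdot)|^\kappa\Big)^{1/\kappa}\Big\|_p\lesssim\|b\|_{\ell_p}.\tag{2.6}$$
Indeed, on the shell $2^{-j-1}<|x|\le2^{-j}$, $j\in\mathbb Z$, we have $2^{kn'/p}|\Phi(2^kx)|\lesssim2^{jn'/p}2^{-\varepsilon|j-k|}$ for some $\varepsilon>0$. Young's inequality in $\ell_{p/\kappa}$ gives (2.6).

### 2.3. A transfer principle

The next lemma replaces the interpolation arguments of [1]. The use of Laurent series on an annulus is borrowed from the discrete form of complex interpolation; compare [9].

**Lemma 5.** *Let $X$ and $\widetilde X$ be two scales of type $B$ or $F$ on Euclidean spaces, and let $s_0<\sigma_0(\alpha)\le\sigma_1(\alpha)<s_1$. If a linear operator $\Lambda$ is bounded $X^s\to\widetilde X^{s+c}$ for $s=s_0,s_1$, then it is bounded $X^\alpha\to\widetilde X^{c,\alpha}$.*

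*Proof.* Let $u\in X^\alpha$, fix $J$, and put
$$u_z=\sum_{k\le J}z^{-k}\alpha_k\Delta_ku,\qquad G_j(z,x)=z^j2^{jc}(\Delta_j\Lambda u_z)(x).$$
Let $C$ be the union of the circles $|z|=2^{s_0}$ and $|z|=2^{s_1}$. By (2.1), $\|u_z\|_{X^s}\lesssim\|u\|_{X^\alpha}$ when $|z|=2^s$. Hence $\|(G_j(z,\cdot))_j\|_{\widetilde{\mathcal X}}\lesssim\|u\|_{X^\alpha}$ for $z\in C$.

Let $\tilde\kappa$ be the number $\kappa$ of the scale $\widetilde X$, and put
$$g_j(x)=\Big(\int_C|G_j(z,x)|^{\tilde\kappa}|dz|\Big)^{1/\tilde\kappa}.$$
Minkowski's inequality gives $\|(g_j)\|_{\widetilde{\mathcal X}}\lesssim\|u\|_{X^\alpha}$.

Choose $s_0<s_0'<\sigma_0(\alpha)$ and $\sigma_1(\alpha)<s_1'<s_1$. The function $|G_j(\cdot,x)|^{\tilde\kappa}$ is subharmonic, and the Poisson kernel of the annulus is bounded when its pole stays in a compact subset. Thus $|G_j(z,x)|\lesssim g_j(x)$ on the circles $|z|=2^{s_0'}$ and $|z|=2^{s_1'}$. Cauchy's estimate for the coefficient of $z^{j-k}$ gives
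$$\alpha_k2^{jc}|\Delta_j\Lambda\Delta_ku|\lesssim\min\big(2^{-(j-k)s_0'},2^{-(j-k)s_1'}\big)\,g_j\qquad(k\le J).$$
The product of this minimum and $\alpha_j/\alpha_k$ is $O(2^{-\varepsilon|j-k|})$. Summing over $k$ yields $\alpha_j2^{jc}|\Delta_j\Lambda S_Ju|\lesssim g_j$. So $\|\Lambda S_Ju\|_{\widetilde X^{c,\alpha}}\lesssim\|u\|_{X^\alpha}$, uniformly in $J$.

Since $S_Ju\to u$ in $X^{s_0}$, we have $\Delta_j\Lambda S_Ju\to\Delta_j\Lambda u$ pointwise. Fatou's lemma completes the proof. ∎

By composing with $\mathcal E$, with restriction and with charts, we can apply the lemma on $\Omega$ and $\Gamma$. Hence all the operators in (F3) and (F4) are bounded for all weights. In particular, $K:Y^\alpha\to X^\alpha(\Omega)$ is always bounded.

## 3. Splitting the trace

### 3.1. Series of band-limited functions

Let $w$ be a weight, and let $h_k$ be functions on $\mathbb R^d$ with spectra in $\{|\xi|\le2^{k+1}\}$. Put
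$$[(h_k)]_w=\big\|(w_k2^{k\lambda}\|h_k\|_p)_k\big\|_{\ell_r}.$$
If $1/w\in\ell_{r'}$, then (F2) and Hölder's inequality give
$$\sum_k\|h_k\|_{\bar p}\lesssim[(h_k)]_w.\tag{3.1}$$
For a second weight $v$, put
$$V_J=\|(v_k)_{k\le J}\|_{\ell_{r_*}},\qquad W_J=\|(1/w_k)_{k\ge J}\|_{\ell_{r'}}.$$

**Lemma 6.** *The estimate $\|\sum h_k\|_{B^{\lambda,v}_{p,r}}\lesssim[(h_k)]_w$ holds in each of the following cases:*

1. *$v=w$ and $\sigma_0(w)>0$;*
2. *$\sup_JV_JW_J<\infty$, and either $p\ge1$ or $r\le p$.*

*Proof.* In both cases $h=\sum h_k$ converges by (3.1). After shifting the index by one, we may assume that $h_k$ has spectrum in $\{|\xi|\le2^k\}$. Put $c_k=2^{k\lambda}\|h_k\|_p$ and $x_{jk}=2^{j\lambda}\|\Delta_jh_k\|_p$. Then $x_{jk}=0$ for $j>k$, and (F2) gives
$$\|(x_{jk})_j\|_{\ell_{p_*}}\lesssim c_k.\tag{3.2}$$
For $p<1$ we used here that the kernel of $\Delta_j$ has $L_p$ quasi-norm $\asymp2^{-j\lambda}$.

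In case 1,
$$\big(w_j2^{j\lambda}\|\Delta_jh\|_p\big)^\kappa\lesssim\sum_{k\ge j}2^{-\varepsilon(k-j)}(w_kc_k)^\kappa,$$
and Young's inequality in $\ell_{r/\kappa}$ applies.

In case 2, suppose first that $r\le\min(1,p)$. By (3.2) and Hölder's inequality, $\|h_k\|_{B^{\lambda,v}_{p,r}}\lesssim V_kc_k\lesssim w_kc_k$. The $r$-th power of this quasi-norm is subadditive, and the estimate follows.

It remains to treat $p\ge1$, $r>1$. Then $W_k\downarrow0$. The sets $I_l=\{k:2^{-l-1}<W_k\le2^{-l}\}$, $l\in\mathbb Z$, are consecutive finite intervals, possibly empty. They satisfy $\|1/w\|_{\ell_{r'}(I_l)}\le2^{-l}$ and $\|v\|_{\ell_{r_*}(I_l)}\lesssim2^l$. Therefore
$$\Big\|\Big(v_j\sum_{k\ge j}x_{jk}\Big)_{j\in I_l}\Big\|_{\ell_r}\lesssim2^l\sum_{l'\ge l}\sum_{k\in I_{l'}}c_k\le\sum_{l'\ge l}2^{l-l'}\|(w_kc_k)\|_{\ell_r(I_{l'})}.$$
Take the $\ell_r$-norm in $l$ and use Young's inequality. ∎

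### 3.2. Two averaging operators

Fix $\theta\in\mathcal S(\mathbb R)$, supported in $[1,\infty)$, with $\int\theta=1$ and all higher moments zero. Such a function is constructed in [17, §4].

Put $\eta=2\theta(2\,\cdot)-\theta$. For $i\in\mathbb Z$, let $\eta^{(i)}$ be its $i$-th derivative; for $i<0$ this means the iterated primitive from $-\infty$. All moments of $\eta$ vanish. Hence each $\eta^{(i)}$ lies in $\mathcal S$, is supported in $[1/2,\infty)$, and has all moments zero.

For $\zeta\in\mathcal S(\mathbb R)$ and $u\in\mathcal S'(\mathbb R^n)$, write
$$\langle u,\zeta\rangle_k=\int u(\cdot,t)\,2^k\zeta(2^kt)\,dt\in\mathcal S'(\mathbb R^d).$$
Let $S_k'$ and $\Delta_k'$ denote $S_k$ and $\Delta_k$ acting in $y$. Define
$$\Pi u=\sum_{k\ge0}\Delta_k'\langle u,\theta\rangle_k,\qquad\Theta_iu=\sum_{k\ge0}(-2^k)^iS_k'\langle u,\eta^{(i)}\rangle_k .$$
These series depend only on the restriction of $u$ to $\{t>0\}$. Integration by parts gives, term by term,
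$$\Theta_i\partial_t=\Theta_{i+1}.\tag{3.3}$$
Put $w^{(i)}_k=2^{-k(i+\tau)}\alpha_k$. Thus (T) says that $1/w^{(\mu)}\in\ell_{r'}$.

**Lemma 7.** *Let $\alpha$ be any weight and $u\in X^\alpha(\mathbb R^n)$.*

1. *$\Pi:X^\alpha(\mathbb R^n)\to B_{p,r}^{-1/p,\alpha}(\mathbb R^d)$ is bounded.*
2. *For each $i\in\mathbb Z$, the terms $h_k$ of the series $\Theta_iu$ satisfy $[(h_k)]_{w^{(i)}}\lesssim\|u\|_{X^\alpha}$.*
3. *Let $i\ge0$ and $1/w^{(i)}\in\ell_{r'}$. Then $\partial_t^i:X^\alpha(\mathbb R^n)\to C_b(\mathbb R;L_{\bar p}(\mathbb R^d))$ is bounded, and the value of $\partial_t^iu$ at $t=0$ is*
$$\gamma_iu=\Pi\partial_t^iu+\Theta_iu.\tag{3.4}$$

*Proof.* Apart from the factor $(-2^k)^i$, the $k$-th term of either series has the form $(\Phi_k*u)(\cdot,0)$. For $k\ge1$ all moments of $\Phi$ vanish. For $\Pi$ this is due to the factor in $y$, and for $\Theta_i$ to the factor in $t$. By (2.2), (2.3) and Young's inequality in $\ell_{r/\kappa}$,
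$$\big\|\big(2^{-k/p}\alpha_k\|(\Phi_k*u)(\cdot,0)\|_p\big)_k\big\|_{\ell_r}\lesssim\|u\|_{X^\alpha}.$$
This proves part 2. Together with (2.1), it proves part 1.

For part 3, use $|\partial_t^i\Delta_ku|\lesssim2^{ki}(\Delta_ku)^*$. By (2.3) and (3.1), the series $\sum_k\partial_t^i\Delta_ku(\cdot,t)$ converges in $L_{\bar p}$, and its sum is bounded by $C\|u\|_{X^\alpha}$. The convergence is uniform in $t$. This follows from (2.4) in the $B$-case, and from (2.5) and the absolute continuity of the integral in the $F$-case. Each term is Lipschitz in $t$ with values in $L_{\bar p}$, because its $t$-derivative is bounded there. Thus $F=\partial_t^iu\in C_b(\mathbb R;L_{\bar p})$.

It follows that $S_J'\langle F,\theta\rangle_J\to F(\cdot,0)$ in $\mathcal S'$. On the other hand, $S_0'=\Delta_0'$ and
$$S_{k+1}'\langle F,\theta\rangle_{k+1}-S_k'\langle F,\theta\rangle_k=\Delta_{k+1}'\langle F,\theta\rangle_{k+1}+S_k'\langle F,\eta\rangle_k .$$
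Summing over $k$ gives $F(\cdot,0)=\Pi F+\Theta_0F$. By (3.3), this is (3.4). ∎

## 4. The operator $T$

We now subtract from $\mathcal B$ an operator of the form $TA$, so that the difference needs less regularity. In the language of Grubb [12], this lowers the class of the boundary operator.

Extend $A$ to an elliptic operator near $\overline\Omega$. Let $\{\psi_\nu\}$ be a finite partition of unity on $\Gamma$ subordinate to charts. Let $\tilde\psi_\nu$ be cutoffs in the same charts, equal to $1$ on $\operatorname{supp}\psi_\nu$. Let $\chi(t)$ be a cutoff with small support, equal to $1$ near $0$, and put $\omega_\nu=\psi_\nu(y)\chi(t)$. Let $a_A$ be the coefficient of $\partial_t^{2\ell}$ in $A$. By ellipticity it does not vanish.

Put $L=2\ell+N-1$. In the $\nu$-th chart there is an identity of differential operators
$$\partial_t^L\circ\omega_\nu=Q_\nu A+\sum_{|\mathbf b|\le N}\partial_y^{\mathbf b}R_{\nu\mathbf b},\qquad\operatorname{ord}Q_\nu\le N-1,\quad\operatorname{ord}R_{\nu\mathbf b}\le2\ell-1,\tag{4.1}$$
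with all coefficients supported in $\operatorname{supp}\omega_\nu$.

To obtain it, take any term $c\,\partial_y^{\mathbf b}\partial_t^k$ with $k\ge2\ell$ and subtract $c\,\partial_y^{\mathbf b}\partial_t^{k-2\ell}\circ a_A^{-1}A$. This lowers the order of that term in $t$ and keeps the total order at most $L$. After finitely many steps the remainder has order at most $2\ell-1$ in $t$. Write its coefficients on the right. From each term, factor out $N$ tangential derivatives on the left, or all of them if there are fewer. This gives (4.1).

For $0\le i\le\mu$ define
$$T_if=\sum_\nu\tilde\psi_\nu\,\Theta_{i-L}Q_\nu f,\qquad Tf=\Big(\sum_i\mathcal B_{ji}T_if\Big)_{j=1}^\ell,\tag{4.2}$$
$$\tilde\gamma_iu=\sum_\nu\tilde\psi_\nu\Big(\Pi\partial_t^i(\omega_\nu u)+\sum_{|\mathbf b|\le N}\partial_y^{\mathbf b}\Theta_{i-L}R_{\nu\mathbf b}u\Big),\qquad\widetilde{\mathcal B}u=\Big(\sum_i\mathcal B_{ji}\tilde\gamma_iu\Big)_{j=1}^\ell .$$
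These formulas are applied to extensions of $f$ and $u$, and do not depend on the extensions. For $N=1$ we have $Q_\nu=\omega_\nu/a_A$, so
$$T_\mu f=\sum_\nu\tilde\psi_\nu\,\Theta_{\mu-2\ell}(\omega_\nu f/a_A).\tag{4.3}$$

**Proposition 8.** *Let $\sigma_0(\alpha)>\mu+\tau-N$.*

1. *$\widetilde{\mathcal B}:X^\alpha(\Omega)\to Y^\alpha$ is bounded.*
2. *Under (T), the maps $\mathcal B:X^\alpha(\Omega)\to\mathcal D'(\Gamma)^\ell$ and $T:X^{-2\ell,\alpha}(\Omega)\to\mathcal D'(\Gamma)^\ell$ are continuous, and $\mathcal B=\widetilde{\mathcal B}+TA$ on $X^\alpha(\Omega)$.*
3. *$T:X^{-2\ell,\alpha}(\Omega)\to Y^\beta$ is bounded if $\beta=\alpha$ and $\sigma_0(\alpha)>\mu+\tau$. It is also bounded if $X$ is non-exceptional and $\mathrm H(\alpha,\beta)$ holds.*

*Proof.* 1. By Lemma 7(1), the terms containing $\Pi$ are bounded into $B_{p,r}^{-i-1/p,\alpha}$. Next, $R_{\nu\mathbf b}u\in X^{N-L,\alpha}$. By Lemma 7(2), the terms of $\Theta_{i-L}R_{\nu\mathbf b}u$ are controlled in $[\,\cdot\,]_w$, where $w_k=2^{kN}w_k^{(i)}$. Since $\sigma_0(w)>0$, Lemma 6(1) puts their sum in $B_{p,r}^{N-i-1/p,\alpha}$. The derivative $\partial_y^{\mathbf b}$ costs at most $N$. So $\tilde\gamma_i$ is bounded into $B_{p,r}^{-i-1/p,\alpha}(\Gamma)$. Finally, $\operatorname{ord}\mathcal B_{ji}\le m_j-i$.

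2. Condition (T) gives $1/w^{(i)}\in\ell_{r'}$ for all $i\le\mu$. By Lemma 7(3), the traces $\gamma_i$ exist and are bounded into $L_{\bar p}(\Gamma)$. Since $Q_\nu f\in X^{-L,\alpha}$, Lemma 7(2) shows that the terms $h_k$ of $\Theta_{i-L}Q_\nu f$ satisfy
$$[(h_k)]_{w^{(i)}}\lesssim\|f\|_{X^{-2\ell,\alpha}}.\tag{4.4}$$
By (3.1), $T_i$ is bounded into $L_{\bar p}(\Gamma)$. By (3.3) and (3.4),
$$\gamma_i(\omega_\nu u)=\Pi\partial_t^i(\omega_\nu u)+\Theta_{i-L}\partial_t^L(\omega_\nu u).$$
Insert (4.1), multiply by $\tilde\psi_\nu$ and sum over $\nu$. This gives $\gamma_i=\tilde\gamma_i+T_iA$.

3. Apply Lemma 6 to (4.4). In the first case take $v=w^{(i)}$. In the second case take $v_k=2^{-k(i+\delta_i+\tau)}\beta_k$, so that $B^{\lambda,v}_{p,r}=B_{p,r}^{-i-\delta_i-1/p,\beta}$, and use $\operatorname{ord}\mathcal B_{ji}\le m_j-i-\delta_i$. ∎

Part 3, applied to power weights of large order, shows that $T:C^\infty(\overline\Omega)\to C^\infty(\Gamma)^\ell$ is continuous.

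## 5. Proof of Theorem 1, parts 1 and 3

Put $\widetilde{\mathcal A}=(A,\widetilde{\mathcal B})$ and $\mathcal U(f,g)=(f,g-Tf)$. Then $\mathcal U$ is a topological automorphism of $\mathcal C$, and $\widetilde{\mathcal A}=\mathcal U\mathcal A$ on $C^\infty(\overline\Omega)$.

Fix $s$ with $\mu+\tau-N<s<\sigma_0(\alpha)$. Call an operator *smoothing* if, on smooth elements, it is continuous from the quasi-norm of level $s$ to the $C^\infty$ topology. Here "level $s$" means $X^s(\Omega)$, $D^s$ or a factor of $D^s$, as appropriate.

**A right parametrix.** Let $G_0$ be a pseudodifferential parametrix of $A$ near $\overline\Omega$, with compactly supported kernel. Put $Gf=(G_0\mathcal Ef)|_\Omega$. Then $AG-I$ is smoothing. Define
$$\mathcal P(f,g)=Gf+Kh,\qquad h=g-\widetilde{\mathcal B}Gf.$$
By Lemma 5 and Proposition 8(1), $\mathcal P$ is bounded $D^\alpha\to X^\alpha(\Omega)$ and $D^s\to X^s(\Omega)$. It also maps $\mathcal C$ into $C^\infty(\overline\Omega)$.

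Put $\mathcal R_1=I-\widetilde{\mathcal A}\mathcal P$. For smooth data,
$$\mathcal R_1(f,g)=\big((I-AG)f-AKh,\ \ (I-\mathcal BK)h+TAKh\big).$$
We have $\|h\|_{Y^s}\lesssim\|(f,g)\|_{D^s}$. By (F4) and the continuity of $T$ on smooth functions, $\mathcal R_1$ is smoothing.

**It is also a left parametrix.** Let $P_{\mathcal N}$ be a projection onto $\mathcal N$ whose coefficient functionals are given by functions in $C_c^\infty(\Omega)$. By the open mapping theorem there is a continuous map $\mathcal L:\mathcal C\to C^\infty(\overline\Omega)$ with $\mathcal L\mathcal A=I-P_{\mathcal N}$.

Put $\mathcal R_2=I-\mathcal P\widetilde{\mathcal A}$. Then $\widetilde{\mathcal A}\mathcal R_2=\mathcal R_1\widetilde{\mathcal A}$. Hence, for smooth $u$,
$$\mathcal R_2u=P_{\mathcal N}\mathcal R_2u+\mathcal L\,\mathcal U^{-1}\mathcal R_1\widetilde{\mathcal A}u .$$
Both $\mathcal R_2$ and $\widetilde{\mathcal A}$ are bounded at level $s$, so $\mathcal R_2$ is smoothing.

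Every element of $X^\alpha(\Omega)$ or $D^\alpha$ is a limit of smooth elements at level $s$, by the remark after (2.1). Therefore $\mathcal R_1(D^\alpha)\subset\mathcal C$ and $\mathcal R_2(X^\alpha(\Omega))\subset C^\infty(\overline\Omega)$.

**The Fredholm property.** Let $u\in X^\alpha(\Omega)$ with $\widetilde{\mathcal A}u\in\mathcal C$. Then $u=\mathcal P\widetilde{\mathcal A}u+\mathcal R_2u$ is smooth. So the kernel of $\widetilde{\mathcal A}$ is $\mathcal N$, and its range meets $\mathcal U\mathcal M$ only in $0$.

Every $F\in D^\alpha$ equals $\widetilde{\mathcal A}\mathcal PF+\mathcal R_1F$, and
$$\mathcal R_1F\in\mathcal C=\mathcal U\mathcal M\dotplus\widetilde{\mathcal A}\big(C^\infty(\overline\Omega)\big).$$
Thus the natural map $(X^\alpha(\Omega)/\mathcal N)\oplus\mathcal U\mathcal M\to D^\alpha$ is a continuous bijection. By the open mapping theorem for quasi-Banach spaces, it is an isomorphism. This proves part 1, together with the estimate
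$$\operatorname{dist}_{X^\alpha}(u,\mathcal N)\lesssim\|Au\|_{X^{-2\ell,\alpha}}+\|\widetilde{\mathcal B}u\|_{Y^\alpha}.\tag{5.1}$$

Now assume (T). By Proposition 8(2), $\mathcal U$ is an isomorphism of $Z^\alpha$ onto $D^\alpha$, and $\mathcal A=\mathcal U^{-1}\widetilde{\mathcal A}$ on all of $X^\alpha(\Omega)$. Part 3 follows. ∎

## 6. Necessary conditions

### 6.1. Test functions

Fix $i\le\mu$, a chart on $\Gamma$ centred at $y=0$, and a cutoff $\psi$ in this chart that equals $1$ near $0$. A *test sequence* is a finite sequence $h_k\in\mathcal S(\mathbb R^d)$ with spectra in $\{|\xi|\le2^{k+1}\}$. We write $h=\sum h_k$.

**Lemma 9.** *For every test sequence there is $u\in C^\infty(\overline\Omega)$ such that $\gamma_iu=\psi h$, $\gamma_{i'}u=0$ for all other $i'\le\mu$, and $\|u\|_{X^\alpha}\lesssim[(h_k)]_{w^{(i)}}$.*

*Proof.* Monomials are linearly independent on $(1,2)$. So there is $\phi$ with $\hat\phi\in C_c^\infty(1,2)$, $\phi^{(i)}(0)=1$, and $\phi^{(i')}(0)=0$ for all other $i'\le\mu$. Put
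$$u=\psi(y)\chi(t)\sum_k2^{-ki}\phi(2^kt)h_k(y).$$
The traces are as stated. The $k$-th term of the sum has spectrum in $\{2^k\le|\xi|\le2^{k+2}\}$, so (2.1) applies. In the $B$-case this gives the estimate at once. In the $F$-case, apply (2.6) in the variable $t$, with $b_k=2^{-k(i+1/p)}\alpha_kh_k(y)$, and then integrate in $y$. ∎

Let $\check\rho_k$ be the convolution kernel of $S_k$ on $\mathbb R^d$. For $p\le1$, the number $2^{k\lambda}\|\check\rho_k\|_p$ does not depend on $k$.

**Proof of Theorem 1, part 2.** Sufficiency is Proposition 8(2).

For necessity, choose $j$ and $g_0\in C^\infty(\Gamma)$ with ${}^t\mathcal B_{j\mu}g_0\ne0$. Centre the chart at a point where this function does not vanish. Apply Lemma 9 with $i=\mu$, and pair $\mathcal B_ju$ with $g_0$. After normalization we get a function $g_1\in C_c^\infty(\mathbb R^d)$ with $g_1(0)=1$ such that
$$\Big|\int hg_1\,dy\Big|\lesssim[(h_k)]_{w^{(\mu)}}$$
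for all test sequences.

Choose $k_0$ such that $\operatorname{Re}\int\check\rho_kg_1\ge1/2$ for $k\ge k_0$. Let $c_k\ge0$ be finitely supported in $\{k\ge k_0\}$. Take $h_k=c_k\check\rho_{k_0}$ if $p\ge1$, and $h_k=c_k\check\rho_k$ if $p<1$. In both cases we obtain $\sum c_k\lesssim\|(w_k^{(\mu)}c_k)\|_{\ell_r}$. This implies (T). ∎

### 6.2. Necessity of condition H

**Proposition 10.** *Assume (T). If $\|\mathcal Bu\|_{Y^\beta}\lesssim\|u\|_{X^\alpha}$ for all $u\in C^\infty(\overline\Omega)$, then $\mathrm H(\alpha,\beta)$ holds.*

*Proof.* Fix an $i$ that occurs. Put $w=w^{(i)}$ and $v_k=2^{-k(i+\delta_i+\tau)}\beta_k$. Choose $j$ such that $\mathcal B_{ji}$ has order exactly $o=m_j-i-\delta_i$. Centre the chart at a point where its principal symbol is not the zero polynomial. Let $P=\mathcal B_{ji}\circ\psi$, regarded as an operator on $\mathbb R^d$. By Lemma 9 and (3.1), all test sequences satisfy
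$$\|Ph\|_{B_{p,r}^{-m_j-1/p,\beta}}+\|h\|_{\bar p}\lesssim[(h_k)]_w.\tag{6.1}$$

*Step 1: removing $P$.* The class of test sequences and all quasi-norms in (6.1) are invariant under orthogonal maps of $\mathbb R^d$. So (6.1) also holds for every orthogonal conjugate of $P$.

By compactness of the sphere, there are finitely many conjugates $P_l$ whose principal symbols at $y=0$ have no common real zero $\xi\ne0$. Then $P'=\sum P_l^*P_l$ is elliptic of order $2o$ near $0$.

Take a cutoff $\psi_1$ supported where $P'$ is elliptic, and equal to $1$ near the closure of a ball $U$ centred at $0$. A local parametrix gives $\psi_1=EP'+R$, where $E$ is a pseudodifferential operator of order $-2o$ and $R$ has a kernel in $C_c^\infty$. Each $EP_l^*$ has order $-o$, and
$$B_{p,r}^{o-m_j-1/p,\beta}=B_{p,r}^{\lambda,v}.$$
Hence $\|\psi_1h\|_{B^{\lambda,v}_{p,r}}\lesssim[(h_k)]_w$.

On $U$ we also have $|\Delta_k((1-\psi_1)h)|\le C_M2^{-kM}\|h\|_{\bar p}$ for every $M$. Therefore
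$$\big\|\big(v_k2^{k\lambda}\|\Delta_kh\|_{L_p(U)}\big)_k\big\|_{\ell_r}\lesssim[(h_k)]_w.\tag{6.2}$$

*Step 2: the case $p\le1$.* Fix $J$, and let $c_k\ge0$ be finitely supported in $\{k>J\}$. Take $h_k=c_k\check\rho_k$. For $k\le J$, the function $\Delta_kh$ is $\sum_lc_l$ times the kernel of $\Delta_k$. By scaling and analyticity, that kernel has $L_p(U)$ quasi-norm $\gtrsim2^{-k\lambda}$. Here $r_*=r$, so (6.2) gives
$$V_J\sum_kc_k\lesssim\|(w_kc_k)\|_{\ell_r}.\tag{6.3}$$

*Step 3: the case $p>1$.* We use Schwartz functions $e_k$ with spectra in $\{\frac342^k\le|\xi|\le\frac542^k\}$ such that
$$\|e_k\|_{L_p(U)}\gtrsim1,\qquad\Big\|\sum b_ke_k\Big\|_p\lesssim\|b\|_{\ell_{p_*}}.$$

* For $2\le p\le\infty$, take $e_k=2^{kd/p}\Phi(2^k\cdot)$, where $\Phi\ne0$ has spectrum in $\{3/4<|\xi|<5/4\}$ and $\Phi(0)=0$. The upper bound is (2.6).
* For $1<p<2$, take $e_k=\exp(\mathrm i2^ky_1)\Psi(y)$, where $\Psi\ne0$ has spectrum in $\{|\xi|<1/4\}$. The upper bound follows from Parseval's identity and Hölder's inequality on cubes of side $2\pi$, together with the decay of $\Psi$.

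In both cases the lower bound holds because $\Phi$ and $\Psi$ are analytic and nonzero.

With $J$ and $c_k$ as in Step 2, take $h_k=c_k\sum_{l\le J}b_le_l$. By the choice of $\rho$, we have $\Delta_kh=(\sum_lc_l)\,b_ke_k$ for $k\le J$. So (6.2) gives
$$\|(v_kb_k)_{k\le J}\|_{\ell_r}\sum_kc_k\lesssim\|b\|_{\ell_{p_*}}\|(w_kc_k)\|_{\ell_r}.$$
Taking the supremum over $b$, we obtain (6.3) again.

Finally, the supremum over $c$ in (6.3) gives $V_JW_{J+1}\lesssim1$. Since $w$ is a weight, $W_J\asymp W_{J+1}$. ∎

## 7. Proofs of the remaining results

**Proof of Theorem 3.** Take $N$ large enough for both $\alpha$ and $\beta$.

Suppose that $X$ is non-exceptional and $\mathrm H(\alpha,\beta)$ holds. Apply (5.1) with the weight $\beta$, write $\widetilde{\mathcal B}u=\mathcal Bu-TAu$, and use Proposition 8(3). This gives the asserted estimate.

Conversely, assume (1.1). The subspace
$$\mathcal V=\{u\in C^\infty(\overline\Omega):(0,\mathcal Bu)\in\mathcal A(C^\infty(\overline\Omega))\}$$
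has finite codimension in $C^\infty(\overline\Omega)$. For $u\in\mathcal V$, choose a smooth $u_1$ with $Au_1=0$ and $\mathcal Bu_1=\mathcal Bu$. Apply (1.1) to $u-u_1$. After changing $u_1$ by an element of $\mathcal N$, we get
$$\|u-u_1\|_{X^\beta}\lesssim\|Au\|_{X^{-2\ell,\alpha}}\lesssim\|u\|_{X^\alpha}.$$
Hence $\|u_1\|_{X^\beta}\lesssim\|u\|_{X^\alpha}$. Since $Au_1=0$, we have $\mathcal Bu=\mathcal Bu_1=\widetilde{\mathcal B}u_1$. Proposition 8(1) now gives
$$\|\mathcal Bu\|_{Y^\beta}\lesssim\|u\|_{X^\alpha}\qquad(u\in\mathcal V).\tag{7.1}$$

Give $C^\infty(\overline\Omega)$ the quasi-norm of $X^\alpha(\Omega)$. The space $Y^\beta$ is complete, and $\mathcal B$ is continuous into $\mathcal D'(\Gamma)^\ell$ by (T). So (7.1) extends to the closure of $\mathcal V$ in $C^\infty(\overline\Omega)$. A closed subspace of finite codimension is topologically complemented. Hence (7.1) holds on all of $C^\infty(\overline\Omega)$, and Proposition 10 gives $\mathrm H(\alpha,\beta)$. ∎

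**Proof of Theorem 2.** Suppose that (d) holds, or that (c) holds and $X$ is non-exceptional. By Proposition 8(3), $T$ is bounded into $Y^\alpha$. Thus $Z^\alpha=D^\alpha$ with equivalent quasi-norms, and Theorem 1(3) gives (a).

Clearly (a) implies (b).

Assume (b). The kernel of $\mathcal A$ is $\mathcal N$ by Theorem 1(3). The open mapping theorem gives (1.1) with $\beta=\alpha$, and Theorem 3 gives (c).

It remains to show that (c) implies (d) when $\delta_\mu=0$. For $i=\mu$, condition (c) reads $V_JW_J\lesssim1$ with $v=w=w^{(\mu)}$.

If $r'<\infty$, put $z_J=\sum_{k\ge J}w_k^{-r'}$. Since $V_J\ge w_J$, there is $C>1$ with $z_J\le Cw_J^{-r'}=C(z_J-z_{J+1})$. Thus $z_{J+1}\le(1-1/C)z_J$, and
$$w_k^{-r'}\le C(1-1/C)^{k-J}w_J^{-r'}\qquad(k\ge J).$$

If $r'=\infty$, then $r\le1<p_*$, so $r_*<\infty$. Put $z_J=\sum_{k\le J}w_k^{r_*}$. Since $W_J\ge1/w_J$, there is $C>1$ with $z_J\le Cw_J^{r_*}$. Thus $z_{J-1}\le(1-1/C)z_J$, and
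$$w_k^{r_*}\le C(1-1/C)^{J-k}w_J^{r_*}\qquad(k\le J).$$

In both cases $\sigma_0(w)>0$, which is (d). ∎

**Proof of Corollary 4.** Here $r=p$, $\tau=1/p$ and $\sigma_0(\alpha)=s$. If $s>\mu+1/p$, statement (d) holds. If $s<\mu+1/p$, condition (T) fails.

Let $s=\mu+1/p$. Then (T) is equivalent to $I_\varphi<\infty$. For $i<\mu$ we have $\sigma_0(w^{(i)})>0$, so the corresponding conditions in $\mathrm H(\alpha,\beta)$ hold for every $\beta\lesssim\alpha$. For $i=\mu$ and $\delta_\mu\ge1$, the sequence $(2^{-k\delta_\mu}\varphi(2^k))$ lies in $\ell_{r_*}$, so (T) implies (c). For $\delta_\mu=0$, statement (d) fails, and hence so does (b). This proves part 1 and the first claim of part 2.

For the second claim, apply Theorem 1(3) with $N=1$. By (4.4) and Lemma 6(1), the terms of $T$ with $i<\mu$ are bounded into $Y^\alpha$. They may therefore be dropped from the definition of $Z^\alpha$.

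In part 3 we have, for $i=\mu$,
$$v_k\asymp(1+k)^c,\qquad W_J\asymp(1+J)^{1/p'-b},\qquad 1/r_*=(1/p-1/2)_+ .$$
Since $b>1/p'$, the product $V_JW_J$ is bounded exactly when $c+1/r_*\le b-1/p'$. This is the inequality $c\le b-\max(1/2,1/p')$. Now apply Theorem 3. ∎
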